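# Cover Time, Cover Cost, and Excluded Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the least cover time of a reversible random walk with prescribed stationary distribution on the graphs of any proper minor-closed class containing all trees. We do the same for the cover cost and the maximal hitting time, and find that one tree is optimal for all three. For the cover time we also solve the problem on every orientable surface, uniformly in the genus.

For simple random walk, this extends the $n\log^2 n$ lower bound of Jonasson and Schramm from planar graphs of bounded degree to all excluded minors and all degree sequences. They conjectured that the planar constant has order $1/\log d$, where $d$ is the maximum degree. We show that it is $(1+o(1))/d$.

## 1. Introduction and Statement of Results

The *cover time* $CT(x)$ is the expected time that a random walk from $x$ needs to visit all $n$ vertices of a graph $G$, and $CT(G):=\max_x CT(x)$. A more tractable quantity is the *cover cost* $CC(x):=\sum_y H_{xy}$, where $H_{xy}$ denotes the hitting time. Georgakopoulos and Wagner [GW] expressed the cover cost through effective resistances and found its extremal trees. We ask how small these quantities can be once the graph is allowed to be planar, or to range over any minor-closed class.

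We allow all reversible walks. A *network* is a connected graph with positive conductances, and its walk chooses edges with probability proportional to conductance. Loops are permitted, and are ignored when we speak of trees, minors or genus. List the stationary probabilities as $\pi_1\ge\dots\ge\pi_n$, put $\Pi_k:=\pi_1+\dots+\pi_k$, and define

$$S_t:=\sum_{t<k\le n}\frac1{\Pi_k},\qquad S:=S_0,\qquad Q:=\max_{1\le k\le n}\frac{\log(k+1)}{\pi_{n+1-k}}.$$

Our main result is the following.

**Theorem 1.** *Let $\mathcal F$ be a proper minor-closed class containing all trees, and let $\pi$ be a positive probability vector on $n\ge2$ points. Taking infima over all networks on graphs of $\mathcal F$ with stationary distribution $\pi$, we have*

$$\boxed{\inf CT(G)\asymp Q+S\log n,}$$

$$\inf\max_{x,y}H_{xy}\asymp\frac1{\pi_n}+S,\qquad \inf\frac1n\sum_x CC(x)\asymp\sum_k\frac1{\pi_k}+nS.$$

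*The implied constants depend only on $\mathcal F$. A single tree attains all three upper bounds.*

The term $Q$ is the order of the optimal cover time when the graph is unrestricted. Thus $S\log n$ is the price of excluding a minor, whichever minor it is. For uniform $\pi$ the optimum has order $n\log^2n$. On surfaces, the effect of each handle is to delete one term of $S$.

**Theorem 2.** *For every $\gamma\ge0$ and every $\pi$, the infimum of $CT(G)$ over networks of orientable genus at most $\gamma$ with stationary distribution $\pi$ is of order*

$$Q+S_\gamma\log n,$$

*with absolute implied constants.*

In particular, for uniform $\pi$ a cover time of $O(n\log n)$ requires genus linear in $n$. For simple random walk we obtain a bound from every starting vertex.

**Theorem 3.** *Let $G$ be a connected simple graph with $m$ edges, degrees $d_1\ge\dots\ge d_n$, and no $K_h$ minor. For every vertex $x$,*

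$$CT(x)\ge\frac{c}{h^3}\,m\log n\sum_{k=1}^n\frac1{d_1+\dots+d_k},$$

*where $c>0$ is an absolute constant.*

For fixed $h\ge4$, the dependence on the degrees is best possible; see Section 4.2.

Jonasson and Schramm [JS] used circle packings to prove that planar graphs of maximum degree $d$ satisfy $CT(x)\ge c(d)\,n\log^2n$. They conjectured that $c(d)$ can be taken of order $1/\log d$, as it can for trees. Theorem 3 extends their theorem to all excluded minors, and Section 4.2 shows that the conjecture is false. We can in fact identify the constant asymptotically. Let

$$\alpha_d:=\liminf_{n\to\infty}\ \min\frac{CT(x)}{n\log^2n},$$

where the minimum runs over connected simple planar graphs with $n$ vertices and maximum degree at most $d$, and over their vertices $x$.

**Theorem 4.** *For every $d\ge3$ we have $\alpha_d\ge(\sqrt d+\sqrt3)^{-2}$. Moreover, $d\,\alpha_d\to1$ as $d\to\infty$.*

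Theorem 4 is sharp only for large $d$. It does not address the lattice constants proposed for $d=3,4,6$ in [DPRZ].

The closest earlier cover time bound beyond the plane is due to Matsumoto and Takai [MT]. They obtained $cn\log^2n/(d(\gamma+1))$ for sequences of graphs whose circle packings satisfy three additional assumptions. Theorem 2 needs no such assumptions, and loses only a constant factor for genus up to $n^{1-\varepsilon}$.

Kelner, Lee, Price and Teng [KLPT] bounded the Laplacian eigenvalues of minor-free graphs. Lee [Le] refined their bounds using the sum of the $k$ largest degrees, and derived recurrence criteria. Through the eigenvalue formulas recalled in [GW], such bounds give lower bounds on averaged hitting times of simple random walk, similar to those in Theorem 1. We do not use them. Our proof of Theorems 1–3 builds test functions by averaging over a hierarchy of random separators.

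## 2. Preliminaries

Logarithms are natural, and $c,C$ denote positive absolute constants whose values may change. In Sections 2–4 we scale the conductances $c(uv)$ so that their sum at $u$ equals $\pi(u)$. The *commute time* $\kappa(x,y):=H_{xy}+H_{yx}$ is then the effective resistance. It is a metric, and

$$\kappa(x,y)=\sup_f\frac{(f(x)-f(y))^2}{\mathcal E(f)},\qquad \mathcal E(f):=\sum_{uv\in E}c(uv)(f(u)-f(v))^2.\tag{1}$$

Taking for $f$ the indicator of $x$ gives

$$\kappa(x,y)\ge1/\pi(x)\qquad(y\ne x).\tag{2}$$

Tetali's formula [T] reads

$$H_{xy}=\tfrac12\big(\kappa(x,y)+\psi(y)-\psi(x)\big),\qquad \psi(y):=\sum_w\pi(w)\kappa(w,y).\tag{3}$$

For simple random walk, $\kappa=2mr$, where $r$ is the effective resistance for unit conductances.

We use both of Matthews' bounds [M]. First, $CT(G)\le(1+\log n)\max H_{xy}$. Second, $CT(x)\ge\log|U|\cdot\min_{y\ne z\in U}H_{yz}$ for every vertex $x$ and every set $U$ of at least two vertices. The next lemma is essentially contained in [JS] and [KKLV].

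**Lemma 2.1.** *Let $|U|\ge2$, and suppose that all commute times between distinct vertices of $U$ are at least $\rho$.*

*(a) If they are also at most $D\rho$, then $CT(x)\ge\frac\rho4\log\frac{|U|}{3D}$ for every $x$.*

*(b) In any case, $CT(G)\ge c\rho\log|U|$.*

*Proof.* By the triangle inequality, $\psi$ varies by at most $D\rho$ on $U$. Split $U$ into at most $3D$ classes on which it varies by at most $\rho/2$. By (3), hitting times within a class are at least $\rho/4$. Matthews' bound for the largest class gives (a).

For (b), note that $CT(G)\ge\frac12\max\kappa$. This suffices if $|U|$ is bounded or if $\max\kappa\ge\rho\log|U|$. Otherwise apply (a) with $D=\log|U|$. ∎

**Lemma 2.2.** *For simple random walk, if $CT(x)\le n\log^2n$ for some $x$, then some vertex $v$ satisfies $\sum_y r(v,y)\le2n\log^2n$.*

*Proof.* By (3), $H_{xy}=\frac12\sum_w d(w)\big(r(x,y)+r(w,y)-r(w,x)\big)$. Every bracket is nonnegative, so we may replace $d(w)$ by $1$ to obtain a lower bound. Summing over $y$ gives

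$$n\,CT(x)\ge CC(x)\ge\tfrac12\sum_{w,y}r(w,y).\qquad∎$$

Finally, the sequence $k/\Pi_k$ is nondecreasing and bounded by $n$. Comparison with harmonic sums gives $n\le S\le n(1+\log n)$ and $S\le S_1+n$. It also gives, for $1\le t\le t'$,

$$S_t\le S_{t'}+n\big(1+\log(t'/t)\big),\qquad S_t\le2S_{\sqrt{tn}}+2n.\tag{4}$$

Taking $k=\lceil n/2\rceil$ in the definition of $Q$ shows that $Q\ge cn\log n$.

## 3. Results for all minor-free graphs

### 3.1 Random separators

For a *cost function* $w:V\to[0,\infty)$, write $w(X)=\sum_{v\in X}w(v)$, and let $\|w\|$ be its Euclidean norm. Given $A\subseteq V$, call a set *heavy* if it contains more than half of $A$. Call $X$ a *separator for $A$* if $G-X$ has no heavy component.

The next two lemmas are the argument of Alon, Seymour and Thomas [AST] with costs inserted. Planar separators with costs were studied in [Dj], and the use of the Euclidean norm is also central to [BLR].

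**Lemma 3.1.** *Let $A_1,\dots,A_k$ be vertex sets in a graph $H$, where $k\ge1$, and let $\ell>0$. Either some connected set $T$ with $w(T)\le\ell$ meets every $A_i$, or there is a set $Z$ with $w(Z)\le k\|w\|^2/\ell$ such that no component of $H-Z$ meets every $A_i$.*

*Proof.* Take copies $H_1,\dots,H_k$ of $H$. For $i>1$, join each vertex of $A_i$ in $H_{i-1}$ to its copy in $H_i$. Call the vertices of $A_1$ in $H_1$ sources, and those of $A_k$ in $H_k$ targets. A source–target path of cost at most $\ell$ projects to a suitable $T$.

Suppose there is no such path. Let $\delta(v)$ be the least cost of a path from a source to $v$. For $t$ uniform in $(0,\ell)$, the set

$$Z_t=\{v:\delta(v)-w(v)\le t<\delta(v)\}$$

meets every source–target path, and $\mathbb P(v\in Z_t)\le w(v)/\ell$. Hence some $Z_t$ has cost at most $k\|w\|^2/\ell$. Let $Z$ be its projection. A component of $H-Z$ meeting every $A_i$ would give a source–target path avoiding $Z_t$. ∎

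**Lemma 3.2.** *If $G$ has no $K_h$ minor, then for all $A$ and $w$ there is a separator for $A$ of cost at most $h^{3/2}\|w\|$.*

*Proof.* We may assume that $w\ne0$ and that $G$ has a heavy component. Put $\ell=\sqrt h\,\|w\|$, and write $N(R)$ for the set of neighbours of $R$ outside $R$.

Consider configurations consisting of a heavy connected set $R$ and sets $C_1,\dots,C_k$ ($k\ge0$) with the following properties. The $C_i$ are disjoint, connected, pairwise adjacent, and disjoint from $R$. They cover $N(R)$, and $w(C_i\cap N(R))\le\ell$ for each $i$. A heavy component of $G$ is a configuration with $k=0$.

Choose a configuration with $|R|$ minimal, and discard each $C_i$ that is not adjacent to $R$. Since there is no $K_h$ minor, $k\le h-2$. Let $A_i=N(C_i)\cap R$, and apply Lemma 3.1 to $G[R]$. (If $k=0$, let $T$ be any single vertex of $R$.) We obtain a set $T$ or $Z$ of cost at most $\ell$. If its deletion leaves no heavy component in $R$, then its union with $N(R)$ is the required separator. So suppose that a heavy component $R_0$ remains.

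If we obtained $T$, then $R_0,C_1,\dots,C_k,T$ is a smaller configuration, a contradiction.

If we obtained $Z$, then $R_0$ misses some $A_i$, say $A_1$. Let $C_1'$ be the component of $(C_1\cup R)\setminus R_0$ containing $C_1$, and let $R'=R\setminus C_1'$. Then $R'$ contains $R_0$, is connected, and is smaller than $R$, because $A_1\subseteq C_1'$. Any edge from $R'$ to $C_1'$ starts in $R_0$, by the choice of $C_1'$. It cannot end in $C_1$, so it ends in $Z$. Thus $R',C_1',C_2,\dots,C_k$ is a smaller configuration, again a contradiction. ∎

**Lemma 3.3.** *If $G$ has no $K_h$ minor, then for every $A$ there is a random separator $X$ for $A$ with $\sum_v\mathbb P(v\in X)^2\le h^3$.*

*Proof.* Let $p$ be the point of least norm in the convex hull of the indicator vectors of separators. Every separator $X$ satisfies $\langle p,1_X\rangle\ge\|p\|^2$. Lemma 3.2 with $w=p$ therefore gives $\|p\|^2\le h^{3/2}\|p\|$. ∎

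### 3.2 Commute times

All our lower bounds in Theorems 1–3 come from the following statement.

**Proposition 3.4.** *Suppose that deleting a set $B$ of at most $b$ vertices from a network leaves no $K_h$ minor, where $h\ge3$. Put*

$$\rho:=c\,(n+S_b/h^3),$$

*and let $|A|\ge n/2$. Then at least $n/4$ vertices $x\in A$ have the property that $\kappa(x,y)<\rho$ for at most $4\sqrt n$ vertices $y\in A$. In particular, $A$ contains at least $\sqrt n/16$ vertices with pairwise commute times at least $\rho$.*

*Proof.* The last assertion follows from the first by greedy selection.

At least $n/4$ vertices of $A$ have $\pi(x)\le4/n$. By (2), this settles the case $S_b\le C_0h^3n$, where $C_0$ is a large absolute constant. Assume from now on that $S_b>C_0h^3n$, and put

$$J=\Big\{j:\max(b,\sqrt n)\le2^j\le\frac n{3200h^3}\Big\},\qquad a_j=\frac{2^j}{\Pi_{2^j}},\qquad s=\sum_{j\in J}a_j.$$

The number $a_j$ is at least the sum of $1/\Pi_k$ over $2^j\le k<2^{j+1}$. Hence (4) gives $S_b\le2s+Cn\log h$. It follows that $s\ge S_b/4$, and in particular that $J\ne\emptyset$.

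*The hierarchy.* Let $N=|A|$. We construct random sets $B=Y_0\subseteq Y_1\subseteq\cdots$ such that every component of $G-Y_j$ contains at most $N2^{-j}$ vertices of $A$.

Given $Y_{j-1}$, fewer than $2^j$ components of $G-Y_{j-1}$ contain more than $N2^{-j}$ vertices of $A$. In each of them, take the random separator of Lemma 3.3 for its part of $A$. Add these separators to $Y_{j-1}$ to obtain $Y_j$.

Conditionally on $Y_{j-1}$, the vector of probabilities of being added has norm at most $h^{3/2}2^{j/2}$. By convexity, the same holds unconditionally. Put $q_j(z)=\mathbb P(z\in Y_j)$. The triangle inequality gives

$$\|q_j\|^2\le25h^32^j\qquad(j\in J).\tag{5}$$

Use $q_j\le1$ on the $2^j$ vertices of largest mass, and (5) on the others. This yields

$$\sum_z\pi(z)q_j(z)^2\le\Pi_{2^j}+25h^32^j\pi_{2^j}\le26h^3\,2^j/a_j.\tag{6}$$

*The test functions.* Write $x\sim_jy$ if $x$ and $y$ lie in the same component of $G-Y_j$. For $x\in A$ define

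$$f_x(y)=\sum_{j\in J}a_j\,\mathbb P(x\sim_jy).$$

If $yz$ is an edge and $x\sim_jy$, then either $x\sim_jz$ or $z\in Y_j$. Therefore

$$f_x(y)-f_x(z)\le\sum_{j\in J}a_j\,g_j(x,y,z),\qquad g_j(x,y,z):=\mathbb P(x\sim_jy,\ z\in Y_j).$$

We have $g_j\le q_j(z)$. Since a component contains at most $N2^{-j}$ vertices of $A$, we also have $\frac1N\sum_{x\in A}g_j\le2^{-j}q_j(z)$. Apply the first bound to the smaller index and the second to the larger:

$$\frac1N\sum_{x\in A}g_i(x,y,z)\,g_j(x,y,z)\le2^{-\max(i,j)}q_i(z)q_j(z).$$

Now sum over ordered pairs of adjacent vertices, and use Cauchy–Schwarz and (6):

$$\begin{aligned}
\frac1N\sum_{x\in A}\mathcal E(f_x)
&\le\sum_{i,j\in J}a_ia_j2^{-\max(i,j)}\sum_z\pi(z)q_i(z)q_j(z)\\
&\le26h^3\sum_{i,j\in J}\sqrt{a_ia_j}\;2^{-|i-j|/2}\ \le\ 156h^3s.
\end{aligned}$$

Thus $\mathcal E(f_x)\le624h^3s$ for all but $N/4$ vertices $x\in A$.

*The potential drop.* Let $j_0=\min J$ and $j_1=\max J$. We have $f_x(x)\ge s(1-q_{j_1}(x))$. By (5), this is at least $3s/4$ for all but $400h^32^{j_1}\le N/4$ vertices $x$.

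On the other hand, $f_x(y)\le s\,\mathbb P(x\sim_{j_0}y)$. For each $x$, this exceeds $s/4$ for at most $4N2^{-j_0}\le4\sqrt n$ vertices $y\in A$.

So for at least $N/2$ vertices $x$, and for all but $4\sqrt n$ vertices $y\in A$, formula (1) gives

$$\kappa(x,y)\ge\frac{(s/2)^2}{624h^3s}\ge c\,\frac{S_b}{h^3}.\qquad∎$$

### 3.3 The lower bounds

*Lower bounds in Theorems 1 and 2.* By (2), the $k$ lightest vertices have pairwise commute times at least $1/\pi_{n+1-k}$. Lemma 2.1(b) therefore gives $CT(G)\ge cQ$, the case $k=1$ being immediate from (2). Also by (2), $\max H_{xy}\ge1/(2\pi_n)$ and

$$\frac1n\sum_xCC(x)=\frac1n\sum_{\{x,y\}}\kappa(x,y)\ge\frac14\sum_k\frac1{\pi_k}.$$

These bounds suffice for bounded $n$, so let $n$ be large.

A proper minor-closed class excludes some $K_h$. Proposition 3.4 with $b=0$ and $A=V$ shows that a positive proportion of all pairs have commute time at least $cS/h^3$. This gives the remaining terms for hitting times and cover cost. Together with Lemma 2.1(b), the proposition also gives $CT(G)\ge ch^{-3}S\log n$.

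For Theorem 2 we may assume $1\le\gamma\le n$. A graph of genus at most $\gamma$ becomes planar after the deletion of at most $b=C\sqrt{\gamma n}$ vertices [DV]. By (4), $S_\gamma\le2S_b+Cn$. Now apply Proposition 3.4 with $h=5$, followed by Lemma 2.1(b). ∎

*Proof of Theorem 3.* Here $S=2m\sum_k(d_1+\dots+d_k)^{-1}$, so we must show that $CT(x)\ge ch^{-3}S\log n$.

Feige [F] proved that $CT(x)\ge cn\log n$ for every connected simple graph. We may therefore assume that $n$ is large and that $h^3\le S/n\le1+\log n$. Mader's bound $m\le Ch^2n$ for graphs with no $K_h$ minor [Ma] then gives $m\le Cn\log n$.

We may also assume that $CT(x)\le n\log^2n$. By Lemma 2.2, there is a set $A$ of at least $n/2$ vertices with pairwise resistances at most $8\log^2n$. Their commute times are at most $Cn\log^3n$. Proposition 3.4 provides a set $U\subseteq A$ of at least $\sqrt n/16$ vertices, to which Lemma 2.1(a) applies with $\rho=c(n+S/h^3)$ and $D=C\log^3n$. ∎

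## 4. Trees

### 4.1 The extremal trees

We now prove the upper bounds in Theorems 1 and 2. Identify the vertices with $1,\dots,n$ in order of decreasing mass. For $k\ge2$, define the *parent* of $k$ by

$$p(k):=\min\{i:\Pi_i\ge\Pi_k/2\}.$$

Then $p(k)<k$. The children of $i$ form an interval of indices $k$ satisfying $2\Pi_{i-1}<\Pi_k\le2\Pi_i$, where $\Pi_0=0$. Their total mass is therefore at most $3\pi_i$.

If $k$ is a child of $i\ge2$, then

$$\frac1{\pi_i}\le3\sum_{j=i}^k\frac1{\Pi_j}.\tag{7}$$

Indeed, let $k'\le k$ be the first index with $\Pi_{k'}>2\Pi_{i-1}$. The indices $i,\dots,k'$ have total mass greater than $\Pi_{i-1}$, so there are more than $\Pi_{i-1}/\pi_i$ of them. Each of them satisfies $\Pi_j\le3\Pi_{i-1}$.

Let $t^*$ be the first index with $\Pi_{t^*}\ge1/2$. Then $\pi_{t^*}\ge1/(2n)$ and $S_{t^*}\le2n$. For $1\le t\le t^*$, we build a network with *core* $\{1,\dots,t\}$ as follows.

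- Join each $k>t$ to $p(k)$ by an edge of conductance $\pi_k/8$.
- On the core, start from the complete graph with conductances $\pi_i\pi_j/(4\Pi_t)$. By [BSS], it has a reweighted subgraph with at most $C_1t$ edges whose energy form lies between the original one and twice the original one. Here $C_1$ is an absolute constant. Use this subgraph.
- The conductances at $i$ now sum to at most $\pi_i/2+3\pi_i/8$. Add loops to bring the sum up to $\pi_i$.

For $t=1$ this network is a tree.

The energy form of the complete core is $\frac14\sum_{i\le t}\pi_i(f(i)-\bar f)^2$, where $\bar f$ is the weighted mean. By (1), commute times within the core are thus at most $4/\pi_i+4/\pi_j\le16n$.

Consider the path from a vertex $k>t$ to the core. Its first edge has resistance $8/\pi_k$. By (7), the remaining edges have total resistance at most $48S_t$, since the intervals of summation overlap only at their ends. Moreover, the hitting time from $k$ to $p(k)$ is the mass of the subtree at $k$ divided by $\pi_k/8$, and this is at most $8n$.

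Going from an arbitrary vertex $x$ to the core, across it, and out to $k$, we obtain

$$H_{xk}\le h_k:=96\,(n+S_t+1/\pi_k).$$

With $t=1$, this proves the bounds on hitting times and cover cost in Theorem 1.

By the Markov property, vertex $k$ is unvisited at time $u$ with probability at most $\exp(-\lfloor u/(3h_k)\rfloor)$. Put $T_0=96\big((n+S_t)\log(n+1)+Q\big)$, so that $h_{n+1-j}\log(j+1)\le T_0$ for all $j$. The probability that the walk has not covered the graph by time $3\lambda T_0$ is then at most $e\sum_{j\ge1}(j+1)^{-\lambda}$. Integrating over $\lambda\ge2$ gives

$$CT(G)\le C\,(Q+S_t\log n).$$

Taking $t=1$ completes the proof of Theorem 1.

For Theorem 2, take $t=\min\{t^*,\max(1,\lfloor\gamma/C_1\rfloor)\}$. The genus is at most the number of edges in the core, and hence at most $\gamma$. By (4), $S_t\le S_\gamma+Cn$. This completes the proof of Theorem 2. ∎

### 4.2 Sharpness for simple random walk

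A simple graph can imitate an edge of large conductance by parallel paths of length two. The same device is used in the transient examples of Gurel-Gurevich and Nachmias [GN].

Let $d_1\ge\dots\ge d_n\ge1$ be integers with sum $O(n)$. Take the tree of Section 4.1 for $\pi_k$ proportional to $d_k$, and replace the edge from $k$ to $p(k)$ by $d_k$ paths of length two. The result is a series–parallel simple graph with $O(n)$ vertices and edges. Vertex $k$ has degree at most $4d_k$, and all new vertices have degree two.

By (7), all resistances are $O\big(\sum_k(d_1+\dots+d_k)^{-1}\big)$. Matthews' upper bound therefore matches Theorem 3 up to a constant factor.

In particular, replacing each edge of a complete binary tree by $\lfloor d/3\rfloor$ such paths gives planar graphs of maximum degree at most $d$ with

$$CT(G)=O\big(n\log n+d^{-1}n\log^2n\big).$$

This disproves the conjecture of Jonasson and Schramm.

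Our dependence on $h$ is probably not optimal, but some dependence is needed. Replace each vertex of a complete binary tree by $t$ vertices, and each edge by a complete bipartite graph with conductances $1/(3tn)$. Add loops to make $\pi$ uniform. This network has no $K_{2t+1}$ minor, and its commute times are $O(n+t^{-1}n\log n)$.

**Problem 1.** Can $h^3$ be replaced by $h^{1+o(1)}$ in Proposition 3.4?

## 5. The constant for planar graphs

In this section all edges have unit conductance, and implied constants may depend on $d$ unless stated otherwise. Let $\eta$ be the Gaussian free field, so that $\mathbb E(\eta_x-\eta_y)^2=r(x,y)$, and put $M(A)=\mathbb E\max_{x\in A}\eta_x$. Its connection with cover times was established in [DLP]. We use two results from [Z], the first of which is also due to Lupu [Lu].

**(G1)** Run the walk from $v$ with holding times of mean one. Define the local time at a vertex as the time spent there divided by its degree, and stop when the local time at $v$ reaches $t$. Then the square roots of the local times are jointly stochastically dominated by $\big((\eta_y-\eta_v+\sqrt{2t})_+/\sqrt2\big)_{y\in V}$.

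**(G2)** With $M=M(V)$ and $R=\max r$, we have $CT(G)\le m\big(M^2+CM\sqrt R+CR\big)$. This is the integrated form of [Z, Theorem 1.1].

### 5.1 The lower bound

Let $G$ be a connected simple planar graph of maximum degree at most $d$, and put $\Lambda=(\sqrt d+\sqrt3)^2$. We compare $G$ with a Riemann surface glued from discs. Surfaces glued from the pieces of a planar graph appear, for example, in [GR].

**Lemma 5.1.** *There are disjoint open discs in $\mathbb C$, with centres $z_v$ and radii $s_v$ for $v\in V$, such that for all $x\ne y$,*

$$\sqrt{\Lambda\,r(x,y)}\ge\sqrt{\delta(x,y)}-3,\qquad \delta(x,y):=\log\frac{|z_x-z_y|^2}{s_xs_y}.$$

*Proof.* Every subgraph has at most three times as many edges as vertices, so $G$ has an orientation with all outdegrees at most $3$. Give each edge weight $a=1+\sqrt{d/3}$ at its tail and weight $a'=1+\sqrt{3/d}$ at its head. Then $1/a+1/a'=1$, and the total weight at each vertex is less than $3a+da'=\Lambda$.

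Take a unit disc $D_v$ for each vertex $v$. Allot disjoint open boundary arcs to the edges at $v$, in their planar order, with length $2\pi/\Lambda$ times the weight. Glue the two arcs of each edge, linearly in arclength and reversing the boundary orientation. In logarithmic coordinates the gluing maps are similarities. We therefore obtain a Riemann surface, homeomorphic to a neighbourhood of $G$ in the plane. By Koebe's uniformisation theorem for planar surfaces, it admits an injective holomorphic map $\varphi$ into $\mathbb C$.

Let $o_v$ be the centre of $D_v$, and set $z_v=\varphi(o_v)$ and $s_v=|\varphi'(o_v)|/4$. By Koebe's quarter theorem, the discs $B(z_v,s_v)$ are disjoint. By his growth theorem, $\varphi$ maps the closed disc of radius $1/8$ about $o_v$ into $B(z_v,s_v)$.

Write $\delta=\delta(x,y)$, and let

$$f(z)=\log\max(|z-z_y|,s_y)-\log\max(|z-z_x|,s_x).$$

Then $\int|\nabla f|^2=2\pi\delta$ and $f(z_x)-f(z_y)=\delta$. Moreover, $f$ is harmonic inside the discs of $x$ and $y$. Put $u=f\circ\varphi$, and let $F(v)$ be the mean of the trace of $u$ on $\partial D_v$.

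For $v\in\{x,y\}$, the mean of $u$ on the circle of radius $1/8$ is $f(z_v)$. By Cauchy–Schwarz,

$$|F(v)-f(z_v)|^2\le\frac{\log8}{2\pi}\int_{D_v}|\nabla u|^2.$$

It follows that $F(x)-F(y)\ge\delta-3\sqrt\delta$.

If $\mu$ is the mean of $u$ on the arc of an edge directed from $v$ to $w$, then

$$(F(v)-F(w))^2\le a(F(v)-\mu)^2+a'(F(w)-\mu)^2.$$

Apply Jensen's inequality on each arc. Then use $\int_{\partial D_v}(u-F(v))^2\le\int_{D_v}|\nabla u|^2$, which follows from Fourier expansion. This gives

$$\sum_{vw\in E}(F(v)-F(w))^2\le\frac\Lambda{2\pi}\sum_v\int_{D_v}|\nabla u|^2\le\Lambda\delta.$$

The variational formula for resistance completes the proof. ∎

**Lemma 5.2.** *If all resistances in $A$ are at most $R$, where $R\ge1$, then $M(A)\ge\Lambda^{-1/2}\log|A|-O(R^{2/3})$.*

*Proof.* By Lemma 5.1, on $A$ we have $\delta\le\Delta$ and $\Lambda r\ge\delta-6\sqrt\Delta$, for some $\Delta=O(R)$ that we may take large. Put $b=\lceil\exp(\Delta^{2/3})\rceil$ and $\beta=\log b$.

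Since $\delta(x,y)\ge|\log(s_x/s_y)|$, we may keep a fraction $1/(\Delta+1)$ of $A$ and rescale so that all radii lie in $[1,e]$. The centres are then at least $2$ apart, and lie in a square of side $b^L$ with $2\le L=O(\Delta^{1/3})$. Subdivide this square into *$j$-cells* of side $b^j$, for $1\le j\le L$.

Keep one centre in each occupied $1$-cell, losing a factor of at most $b^2$. Then perform two steps for $j=2,\dots,L$ in turn:

1. Keep the most populous of the four parity classes of $(j-1)$-cells.
2. By dyadic pigeonholing and discarding whole cells, arrange that every surviving $j$-cell contains the same number $k_j\le b^2$ of surviving $(j-1)$-cells.

Each value of $j$ costs a factor $O(\beta)$. Hence

$$\sum_{j=3}^L\log k_j\ge\log|A|-O(\beta+L\log\beta).$$

If the smallest cell containing two survivors is a $j$-cell, then their centres are at least $b^{j-1}$ apart. Therefore

$$\Lambda r\ge2(j-1)\beta-2-6\sqrt\Delta\ge2(j-2)\beta.$$

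Attach independent $N(0,\beta)$ variables to the cells of levels $2,\dots,L-1$, and let $\zeta_x$ be the sum of those attached to cells containing $z_x$. The Sudakov–Fernique inequality gives $\sqrt\Lambda\,M(A)\ge\mathbb E\max\zeta$.

Descend through the cells, choosing the subcell with the largest variable at each step. Since $\log k_j\le2\beta$, this gives

$$\mathbb E\max\zeta\ge\sum_{j=3}^L\sqrt\beta\,\big(\sqrt{2\log k_j}-C\big)\ge\sum_{j=3}^L\log k_j-CL\sqrt\beta.$$

All error terms are $O(\Delta^{2/3})$. ∎

*Lower bound in Theorem 4.* Fix $0<\varepsilon<1$ and put

$$\ell=\log n,\qquad t=\frac{(1-\varepsilon)\ell^2}{2\Lambda},\qquad R=2\ell^{4/3}.$$

Let $\lambda_v$ be the local time at $v$ when the graph is covered, so that $CT(x)=\sum_vd(v)\,\mathbb E_x\lambda_v$. Call $v$ *crowded* if the set $A=\{y:r(v,y)\le R\}$ has at least $n\exp(-\ell^{8/9})$ elements. We claim that $\mathbb P_x(\lambda_v<t)\to0$, uniformly over $x$ and crowded $v$.

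Put $s=\ell^{3/2}$. By Lemma 5.2, $M(A)-\sqrt{2(t+s)}$ is at least a positive multiple of $\ell$. By (G1) and Gaussian concentration, the walk from $v$ covers $A$ before accumulating local time $t+s$ at $v$ with probability $o(1)$.

For $w\in A$, the local time that the walk from $v$ accumulates at $v$ before hitting $w$ is exponential with mean $r(v,w)\le R$. It is therefore below $s$ with probability $1-o(1)$. By the strong Markov property, the walk from $w$ covers $A$ before accumulating local time $t$ at $v$ with probability $o(1)$. Conditioning on the first vertex of $A$ visited from $x$ proves the claim.

We may assume that $CT(x)\le n\ell^2$. By Lemma 2.2, some set $U$ of $(1-o(1))n$ vertices has all resistances at most $\ell^3$. Take a maximal subset $U'\subseteq U$ with pairwise resistances at least $\ell^{4/3}$.

If $|U'|\ge\exp(\ell^{8/9})/\ell$, then Lemma 2.1(a) gives $CT(x)\ge cn\ell^{20/9}$, which is a contradiction for large $n$. So $U$ splits into fewer than $\exp(\ell^{8/9})/\ell$ parts of resistance diameter at most $R$. The parts with fewer than $n\exp(-\ell^{8/9})$ vertices contain at most $n/\ell$ vertices in total. Hence all but $o(n)$ vertices are crowded, and

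$$CT(x)\ge(1-o(1))\,2mt\ge(1-\varepsilon-o(1))\,n\ell^2/\Lambda.\qquad∎$$

### 5.2 The upper bound

We fill almost all of the plane with discs, each containing a star with $d$ spokes. The idea is modelled on the sphere assemblages of Hashin and Shtrikman [HS].

*Construction.* Fix $\varepsilon>0$. Choose finitely many disjoint closed discs in $(0,\frac12)\times(0,1)$ with total area at least $(1-\varepsilon)/2$. Add their images under the group generated by $\mathbb Z^2$ and $z\mapsto-z$. All further choices are made invariantly under this group.

Let $d$ be large and $N=\lfloor d^{3/2}\rfloor$. Start with the square grid whose faces are centred at the points of $\mathbb Z^2/N$, and modify it as follows.

1. The grid squares contained in a given disc form a polygon. Replace its interior by one vertex, joined by *spokes* to $d$ of its boundary vertices. Choose the $j$-th of these within $O(1/N)$ of the point of the circle with argument $2\pi j/d$.
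2. Replace every remaining grid edge by a *bundle* of $\lfloor(d-1)/4\rfloor$ paths of length two. A bundle has resistance at most $9/d$.
3. Attach $d-2$ leaves to the midpoint of each of these paths.

The resulting periodic plane graph $\Gamma$ has maximum degree $d$. It has fewer spokes than paths per period, so its ratio of edges to vertices is at most $(d+1)/(d-1)$.

*Conductivity.* Let $q(\xi)$ be the least energy per period of a function on $\Gamma$ satisfying $f(x+z)=f(x)+\xi\cdot z$ for all $z\in\mathbb Z^2$. This is a positive definite quadratic form. Put $\sigma=\sqrt{\det q}$.

Ignore the leaves, and regard each bundle as a single edge. Assign a point $P(F)\in\mathbb R^2$ to each face $F$, compatibly with translations. For a unit vector $\xi$, the differences of $\xi^\perp\cdot P$ across edges define a periodic divergence-free flow of unit mean flux in direction $\xi$. By Thomson's principle, its energy per period is at least $1/q(\xi)$. Summing over two orthonormal eigenvectors of $q$ gives

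$$\frac2\sigma\le\sum_er_e\,|P(F_e)-P(F'_e)|^2.\tag{8}$$

Here the sum runs over one period, $r_e$ is the resistance of $e$, and $F_e,F_e'$ are its two faces.

For a grid square, let $P$ be its centre. For the face between spokes $j$ and $j+1$, let $P$ be the point of the circle with argument $2\pi(j+\frac12)/d$. In the following estimates $d\to\infty$, and the implied constants depend only on the discs.

- The spokes in a disc of radius $s$ contribute at most $4\pi^2s^2/d$ to (8). Their total contribution is at most $4\pi/d$.
- The $O(N)$ bundles on polygon boundaries contribute $O(N/d^3)=o(1/d)$.
- There are at most $(2\varepsilon+o(1))N^2$ other bundles, each contributing at most $9/(dN^2)$.

Thus, for large $d$,

$$g:=\frac1{2\pi\sigma}\le\frac{1+2\varepsilon}d.$$

*Finite planar graphs.* Now fix $d$, and let $L\to\infty$ through even integers. Let $\chi$ be the mean-zero free field on the torus $\Gamma/L\mathbb Z^2$.

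After Fourier transformation, the Laplacian of $\Gamma$ is a matrix of fixed size depending analytically on the frequency $\theta\in[-\pi,\pi]^2$. It is invertible for $\theta\ne0$, and the entries of its inverse are $1/q(\theta)+O(1/|\theta|)$. Summing over the frequencies of the torus gives the usual Green function estimate

$$\operatorname{Cov}(\chi_x,\chi_y)=g\log\frac L{1+|x-y|}+O(1),$$

where distances are measured on the torus.

The four fixed points of $z\mapsto-z$ on the torus are centres of grid squares. The quotient by this map is therefore a simple graph $G_L$ on the sphere, with maximum degree $d$ and $n\asymp L^2$ vertices. Its free field is $\eta_{[x]}=(\chi_x+\chi_{-x})/\sqrt2$.

Group the vertices according to the integer $j$ with $e^j\le1+|x-(-x)|<e^{j+1}$. Class $j$ has $O(e^{2j})$ members, each of variance at most $g(2\log L-j)+O(1)$. Since $j(2\log L-j)\le\log^2L$, the expected maximum of $\eta$ over each class is at most $(2\sqrt g+o(1))\log L$.

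There are $O(\log L)$ classes, and all variances are $O(\log L)$. Gaussian concentration therefore gives $M(V)^2\le(g+o(1))\log^2n$. By (G2),

$$CT(G_L)\le(g+o(1))\,m\log^2n.$$

Hence $\alpha_d\le\frac{d+1}{d-1}\cdot\frac{1+2\varepsilon}d$ for all large $d$. Since $\varepsilon$ was arbitrary, this completes the proof of Theorem 4. ∎

**Problem 2.** What is the best constant in the cover time bound of Theorem 1 for planar networks with uniform $\pi$?

## References

[AST] N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3 (1990).

[BLR] P. Biswal, J. R. Lee, S. Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. *J. ACM* 57 (2010).

[BSS] J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41 (2012).

[Dj] H. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. *Algorithmica* 28 (2000).

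[DLP] J. Ding, J. R. Lee, Y. Peres. Cover times, blanket times, and majorizing measures. *Ann. of Math.* 175 (2012).

[DPRZ] A. Dembo, Y. Peres, J. Rosen, O. Zeitouni. Cover times for Brownian motion and random walks in two dimensions. *Ann. of Math.* 160 (2004).

[DV] H. Djidjev, S. Venkatesan. Planarization of graphs embedded on surfaces. *Proc. WG 1995*, LNCS 1017.

[F] U. Feige. A tight lower bound on the cover time for random walks on graphs. *Random Structures Algorithms* 6 (1995).

[GN] O. Gurel-Gurevich, A. Nachmias. Recurrence of planar graph limits. *Ann. of Math.* 177 (2013).

[GR] J. Gill, S. Rohde. On the Riemann surface type of random planar maps. *Rev. Mat. Iberoam.* 29 (2013).

[GW] A. Georgakopoulos, S. Wagner. Hitting times, cover cost, and the Wiener index of a tree. arXiv:1302.3212.

[HS] Z. Hashin, S. Shtrikman. A variational approach to the theory of the effective magnetic permeability of multiphase materials. *J. Appl. Phys.* 33 (1962).

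[JS] J. Jonasson, O. Schramm. On the cover time of planar graphs. *Electron. Commun. Probab.* 5 (2000).

[KKLV] J. Kahn, J. H. Kim, L. Lovász, V. H. Vu. The cover time, the blanket time, and the Matthews bound. *Proc. FOCS 2000*.

[KLPT] J. Kelner, J. R. Lee, G. Price, S.-H. Teng. Metric uniformization and spectral bounds for graphs. *Geom. Funct. Anal.* 21 (2011).

[Le] J. R. Lee. Conformal growth rates and spectral geometry on distributional limits of graphs. *Ann. Probab.* 49 (2021).

[Lu] T. Lupu. From loop clusters and random interlacements to the free field. *Ann. Probab.* 44 (2016).

[M] P. Matthews. Covering problems for Brownian motion on spheres. *Ann. Probab.* 16 (1988).

[Ma] W. Mader. Homomorphiesätze für Graphen. *Math. Ann.* 178 (1968).

[MT] N. Matsumoto, Y. Takai. Cover time of graphs with bounded genus. arXiv:2205.03757.

[T] P. Tetali. Random walks and the effective resistance of networks. *J. Theoret. Probab.* 4 (1991).

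[Z] A. Zhai. Exponential concentration of cover times. *Electron. J. Probab.* 23 (2018).
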